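\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\dom}{\mathcal{D}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\ent}[1]{\langle #1\rangle}
\newcommand{\IP}{\mathcal{IP}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\mnr}{\mathrm{mnr}}

\begin{document}

\mainmatter

\title{An Elementary Algorithm for Deciding the Conservative CSP Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
In the conservative CSP over a constraint language $\Gamma$, written c-CSP($\Gamma$), every variable comes with its own list of allowed values. Bulatov proved that this problem is always in P or NP-complete, and Carbonnel showed that the two cases can be told apart in polynomial time when $\Gamma$ is the input. We give a short and elementary proof of Carbonnel's theorem. Our algorithm treats each pair of domain values separately and uses only arc consistency, 2-SAT and Gaussian elimination. It returns the \textit{coloured graph} of $\Gamma$, and does so even when c-CSP($\Gamma$) is NP-complete.
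\end{abstract}

\section{Introduction}

The Constraint Satisfaction Problem (CSP) asks whether values can be given to a set of variables so that a given set of constraints holds. Requiring the constraint relations to come from a fixed finite language $\Gamma$ yields the problem CSP($\Gamma$). Feder and Vardi~\cite{FV} conjectured that every such problem is in P or NP-complete, and this is now a theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk20}.

One of the first large cases to be settled was the \textit{conservative} problem c-CSP($\Gamma$), in which arbitrary unary constraints are also available~\cite{Bul11}. Here the criterion for tractability is that on each pair of values, some conservative polymorphism of $\Gamma$ acts as a semilattice, a majority or a minority operation. The pair is called red, yellow or blue accordingly. The associated \textit{meta-problem} is to test this criterion when $\Gamma$, including its domain and its arities, is the input. Exhaustive search takes exponential time, but Carbonnel~\cite{Car16} proved that the test can be done in polynomial time, and that the colours can be computed whenever it succeeds.

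Carbonnel's algorithm is a bootstrapping procedure, which he calls a treasure hunt. A partial polymorphism is handed to a CSP algorithm, which uses it to find a slightly larger one. His proof needs two versions of this procedure, together with Bulatov's Three Operations Theorem~\cite{Bul11} and the few subpowers algorithm~\cite{IMMVW}. Brady~\cite[Section~4.8]{Brady} gives a more concrete account, based on Carbonnel's thesis~\cite{CarThesis}. There the classification of conservative minimal Taylor algebras reduces the task to finding a ternary weak near-unanimity polymorphism, which is again assembled from partial ones. A third route is to search for the polymorphisms with the singleton BLP+AIP relaxation, which Zhuk~\cite{Zhuk25} proved correct for tractable CSPs over domains of size at most seven. Each of these routes rests on a substantial tractability theorem.

We show that neither the bootstrapping nor such a theorem is needed. Our proof has three steps:
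\begin{itemize}
\item[(i)] Among the conservative binary polymorphisms that map $(a,b)$ to $b$ there is a least one, $p$, and arc consistency finds it. This gives the red pairs.
\item[(ii)] If $\{a,b\}$ is not red, a majority or minority on $\{a,b\}$ is forced to be of the same kind on every pair where $p$ is the second projection. Composing with $p$ lets us discard all other pairs, so the colours never have to be handled together.
\item[(iii)] The remaining search for a pure majority or a pure minority reduces, by arc consistency again, to 2-SAT or to linear equations modulo $2$.
\end{itemize}
Bulatov's dichotomy is used only to translate the colouring into the answer ``P'' or ``NP-complete''. No step assumes that $\Gamma$ is tractable, so we also obtain the colours for NP-complete languages.

Step (iii) follows the method of Carbonnel's earlier paper on conservative Mal'tsev polymorphisms~\cite{CarAAAI}, and majority polymorphisms have long been known to be detectable (see~\cite{FV,CL}). We claim no novelty for these two special cases, but prove what we need in full. The idea of forming new constraints of an indicator problem from the tuples of an old one also comes from~\cite{CarAAAI}. Binary polymorphisms are used to remove unwanted pairs, in other ways, in~\cite{Bul16,Car16}, and propagation between ordered pairs of values appears in the work of Hell and Rafiey on digraphs~\cite{HR}. As far as we know, the reduction formed by steps (i) and (ii) is new.

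Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:ac} carries out steps (i) and (iii), and Section~\ref{sec:main} carries out step (ii) and proves the theorem. Section~\ref{sec:conc} closes with an open question.

\section{Preliminaries}
\label{sec:prel}

\subsection{Constraint Satisfaction Problems}

Throughout, $\dom$ is a finite set of values and $\Gamma$ is a finite \textit{constraint language}, that is, a finite set of relations over $\dom$. In the input to an algorithm, the elements of $\dom$ and the tuples of each relation are listed explicitly.

A CSP instance has a finite set of variables, a \textit{domain} $D(x)\subseteq\dom$ for each variable $x$, and a set of constraints. A constraint consists of an $r$-ary relation $R$ and a \textit{scope} $(x_1,\ldots,x_r)$ of variables, not necessarily distinct. A \textit{solution} is a map $f$ with $f(x)\in D(x)$ for every variable and $(f(x_1),\ldots,f(x_r))\in R$ for every constraint. The problem c-CSP($\Gamma$) asks whether an instance with relations in $\Gamma$ and arbitrary domains has a solution.

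An instance is \textit{arc consistent} if for every constraint, every position $i$ and every $e\in D(x_i)$, some $\tup t\in R$ has $\tup t[i]=e$ and $\tup t[j]\in D(x_j)$ for all $j$. We enforce arc consistency by deleting offending values from the domains until there are none. This takes polynomial time and loses no solution~\cite{Mack}.

\subsection{Polymorphisms}

For $x\in\dom^k$, let $\ent{x}$ be the set of entries of $x$. The \textit{columns} of $r$-tuples $\tup t_1,\ldots,\tup t_k$ are the $k$-tuples $x_i=(\tup t_1[i],\ldots,\tup t_k[i])$ for $1\le i\le r$. If $f$ is defined on all these columns, we write $f(\tup t_1,\ldots,\tup t_k)=(f(x_1),\ldots,f(x_r))$. We say that $f$ \textit{preserves} $R$ if this tuple is in $R$ whenever $\tup t_1,\ldots,\tup t_k\in R$. A \textit{polymorphism} of $\Gamma$ is an operation $f:\dom^k\to\dom$ that preserves all relations of $\Gamma$. It is \textit{conservative} if $f(x)\in\ent{x}$ for all $x$. Identifying arguments in a conservative polymorphism gives another one.

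A triple \textit{has a repeat} if two of its entries are equal. On such triples the \textit{majority} and \textit{minority} operations are defined by
\begin{align*}
\maj(c,c,d)=\maj(c,d,c)=\maj(d,c,c)&=c,\\
\mnr(c,c,d)=\mnr(c,d,c)=\mnr(d,c,c)&=d.
\end{align*}
The letter $\sigma$ always denotes one of $\maj$ and $\mnr$.

\subsection{Conservative Constraint Satisfaction}

For distinct $a,b\in\dom$, write $a\to b$ if $\Gamma$ has a conservative binary polymorphism $g$ with $g(a,b)=g(b,a)=b$. Such a $g$ is a semilattice operation on $\{a,b\}$. The \textit{coloured graph} $G_\Gamma$ is the complete graph on $\dom$ together with the arcs $a\to b$ and the following partial colouring. An edge $\{a,b\}$ is
\begin{itemize}
\item \textit{red} if $a\to b$ or $b\to a$;
\item \textit{yellow} if it is not red and some conservative ternary polymorphism agrees with $\maj$ on $\{a,b\}^3$;
\item \textit{blue} if it is not red or yellow and some conservative ternary polymorphism agrees with $\mnr$ on $\{a,b\}^3$.
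\end{itemize}

\begin{theorem}[Bulatov~\cite{Bul11}]
\label{thm:dich}
If every edge of $G_\Gamma$ has a colour, then c-CSP($\Gamma$) is in P. If some edge has none, then c-CSP($\Gamma$) is NP-complete.
\end{theorem}

\subsection{Indicator Problems}

We search for polymorphisms with the indicator problem of~\cite{JCG}, restricted to a subset of its variables. Call $X\subseteq\dom^k$ \textit{closed} if $\ent{x}^k\subseteq X$ for all $x\in X$. For a closed set $X$, the instance $\IP(X)$ has variable set $X$ and domains $D(x)=\ent{x}$. Whenever $R\in\Gamma$ and all columns of $\tup t_1,\ldots,\tup t_k\in R$ lie in $X$, these tuples \textit{define a constraint} of $\IP(X)$, with relation $R$ and with the columns as its scope.

The solutions of $\IP(\dom^k)$ are exactly the conservative $k$-ary polymorphisms of $\Gamma$. We only use $k=2$ and $k=3$, so these instances have polynomial size.

\section{Arc Consistency in Indicator Problems}
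\label{sec:ac}

Both results of this section come from one principle: a variable that still has $k$ possible values after arc consistency can be given its first entry. We start with $k=2$.

\begin{proposition}
\label{prp:binary}
Given $\Gamma$ and distinct $a,b\in\dom$, one can compute in polynomial time a conservative binary polymorphism $p$ with $p(a,b)=b$ that is least in the following sense. If $g$ is a conservative binary polymorphism with $g(a,b)=b$, then $g(c,d)=d$ whenever $p(c,d)=d$.
\end{proposition}

\begin{proof}
In $\IP(\dom^2)$, set $D(a,b)=\{b\}$ and enforce arc consistency. The second projection is a solution, so $d\in D(c,d)$ for all $c,d$. Put $p(c,d)=c$ if $c\in D(c,d)$, and $p(c,d)=d$ otherwise. Then $p(a,b)=b$. If $p(c,d)=d$ then $D(c,d)=\{d\}$, so every solution $g$ has $g(c,d)=d$. It remains to show that $p$ is a polymorphism.

Let $R\in\Gamma$ and $\tup s,\tup t\in R$. Call $\tup u\in R$ a \textit{candidate} if $\tup u[i]\in D(\tup s[i],\tup t[i])$ for all $i$. The tuple $\tup t$ is one. Choose a candidate $\tup u$ that agrees with $\tup s$ in as many positions as possible, and suppose that it differs from $p(\tup s,\tup t)$ at some position $j$. Then $\tup u[j]=\tup t[j]\neq\tup s[j]$ and $\tup s[j]\in D(\tup s[j],\tup u[j])$. The constraint defined by $\tup s,\tup u$ is arc consistent, so some $\tup u'\in R$ has $\tup u'[j]=\tup s[j]$ and $\tup u'[i]\in D(\tup s[i],\tup u[i])$ for all $i$. Where $\tup u[i]=\tup s[i]$ this forces $\tup u'[i]=\tup u[i]$, and elsewhere $\tup u[i]=\tup t[i]$. Hence $\tup u'$ is a candidate that agrees with $\tup s$ in more positions than $\tup u$, a contradiction. So $p(\tup s,\tup t)=\tup u\in R$.
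\qed
\end{proof}

We turn to $k=3$. For a closed set $X\subseteq\dom^3$, let $\IP_\sigma(X)$ be $\IP(X)$ with the domain of every triple $x$ that has a repeat reduced to $\{\sigma(x)\}$.

\begin{lemma}
\label{lem:full}
Enforce arc consistency on $\IP_\sigma(X)$, and call a variable $x$ \emph{full} if $|D(x)|=3$. If $f$ is a solution, then so is the map $f'$ with $f'(x)=x[1]$ for full $x$ and $f'(x)=f(x)$ for all other $x$.
\end{lemma}

\begin{proof}
Fix a constraint, defined by $\tup t_1,\tup t_2,\tup t_3\in R$ with columns $x_1,\ldots,x_r$, and put
\[
Q=R\cap(\ent{x_1}\times\cdots\times\ent{x_r}),\qquad \tup v=f'(\tup t_1,\tup t_2,\tup t_3).
\]
We show that $\tup v\in Q$. Since $X$ is closed, any three tuples of $Q$ define a constraint. In particular $f$ preserves $Q$.

Call a position $i$ full if $x_i$ is full. For such an $i$, an \textit{$i$-triple} is a sequence of three tuples of $Q$ whose $i$th column is $x_i$. Arc consistency of the constraint that it defines gives the following.
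\begin{itemize}
\item[(A)] For every $i$-triple and every $e\in\ent{x_i}$, some $\tup q\in Q$ has $\tup q[i]=e$ and takes the value $\sigma(y)$ at each position where the column $y$ of the $i$-triple has a repeat.
\end{itemize}
A position $j$ is a \textit{twin} of $i$ if $x_j$ has no repeat and, for all $\tup q\in Q$ and $k\in\{1,2,3\}$, $\tup q[i]=\tup t_k[i]$ implies $\tup q[j]=\tup t_k[j]$. Thus $i$ is its own twin.
\begin{itemize}
\item[(B)] Every twin of $i$ is full. If $j$ is not a twin of $i$, then some $i$-triple has a repeat in its $j$th column.
\end{itemize}
The first part holds by arc consistency of our fixed constraint. For the second, take $(\tup t_1,\tup t_2,\tup t_3)$ if $x_j$ has a repeat. Otherwise some $\tup q\in Q$ has $\tup q[i]=\tup t_k[i]$ and $\tup q[j]=\tup t_l[j]$ with $k\neq l$, and we replace $\tup t_k$ by $\tup q$.

\medskip\noindent
\textit{Case $\sigma=\mnr$.} Let $i$ be full, and let $J$ be a set of positions containing no twin of $i$. We claim that for all $\tup s\in Q$ and $e\in\ent{x_i}$, some tuple of $Q$ agrees with $\tup s$ on $J$ and has the value $e$ at $i$.

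We use induction on $|J|$, and first find an $i$-triple with a repeat at every position of $J$. For $J=\emptyset$ any $i$-triple will do, and for $|J|=1$ we use (B). Otherwise pick distinct $j_2,j_3\in J$. By induction, for $k=2,3$ some $\tup s_k\in Q$ agrees with $\tup t_1$ on $J\setminus\{j_k\}$ and with $\tup t_k$ at $i$. Then $(\tup t_1,\tup s_2,\tup s_3)$ is as required. Now (A) gives tuples $\tup q_d\in Q$, for $d\in\ent{x_i}$, that have $\tup q_d[i]=d$ and agree with one another on $J$. The tuple $f(\tup s,\tup q_{\tup s[i]},\tup q_e)$ proves the claim.

Start from $f(\tup t_1,\tup t_2,\tup t_3)\in Q$. For each full position $i$ in turn, apply the claim with $e=\tup t_1[i]$ and with $J$ the set of all positions that are not twins of $i$. This makes the current tuple agree with $\tup t_1$ on the twins of $i$, which are full, and changes nothing else. We end with $\tup v$, so $\tup v\in Q$.

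\medskip\noindent
\textit{Case $\sigma=\maj$.} It is enough to match $\tup v$ by a tuple of $Q$ on any set of at most two positions. This is the usual induction of Baker and Pixley~\cite{BP}: if $j_1,j_2,j_3\in J$ are distinct and $\tup s_k\in Q$ matches $\tup v$ on $J\setminus\{j_k\}$, then $f(\tup s_1,\tup s_2,\tup s_3)$ matches $\tup v$ on $J$.

The tuple $\tup t_1$ matches $\tup v$ on the full positions, and $f(\tup t_1,\tup t_2,\tup t_3)$ matches it on the others. So consider a full position $i$ and a position $j$ that is not full. Call a value $e$ \textit{universal} if for every $d\in\ent{x_i}$ some $\tup q\in Q$ has $(\tup q[i],\tup q[j])=(d,e)$. It suffices to show that $f(x_j)$ is universal.

By (A), a value that occurs twice in the $j$th column of an $i$-triple is universal. This finishes the proof if $x_j$ has a repeat, so assume it has none. By (B), some value $\tup t_l[j]$ is universal. Write $f(x_j)=\tup t_k[j]$. We may assume $k\neq l$; let $m$ be the third index. Choose $\tup q\in Q$ with $(\tup q[i],\tup q[j])=(\tup t_m[i],\tup t_l[j])$, put $\tup q$ in place of $\tup t_l$ in $(\tup t_1,\tup t_2,\tup t_3)$, and apply $f$. The $i$th column contains $\tup t_m[i]$ twice and the $j$th is still $x_j$, so the result $\tup q'\in Q$ has $(\tup q'[i],\tup q'[j])=(\tup t_m[i],\tup t_k[j])$. Putting $\tup q'$ in place of $\tup t_m$ in $(\tup t_1,\tup t_2,\tup t_3)$ gives an $i$-triple whose $j$th column contains $\tup t_k[j]$ twice. Hence $f(x_j)$ is universal.
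\qed
\end{proof}

Once the full variables are assigned, what is left is a Boolean problem in one of Schaefer's classes~\cite{Sch}.

\begin{proposition}
\label{prp:ternary}
Given $\Gamma$, $\sigma$ and a closed set $X\subseteq\dom^3$, one can find a solution of $\IP_\sigma(X)$, or determine that there is none, in polynomial time.
\end{proposition}

\begin{proof}
Enforce arc consistency and reduce the domain of each full variable $x$ to $\{x[1]\}$. By Lemma~\ref{lem:full} this does not affect satisfiability, and now every domain has at most two values. Intersect the relation of each constraint with the product of the domains in its scope.

Suppose that $f$ is a solution. Any three tuples of one of the new relations define a constraint, and $f$ is conservative, so $f$ preserves that relation. All the columns involved have a repeat, so $f$ acts on them as $\sigma$. We may therefore reject if some domain or relation is empty, or if some relation is not preserved by $\sigma$.

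Otherwise, identify each domain with a subset of $\{0,1\}$. If $\sigma=\maj$, the Baker--Pixley induction above shows that each relation is the conjunction of its projections onto at most two positions, and we have an instance of 2-SAT. If $\sigma=\mnr$, each relation is closed under $\tup s+\tup t+\tup u$ modulo $2$, so it is an affine subspace over GF(2). Gaussian elimination finds equations for each subspace and solves the resulting system.
\qed
\end{proof}

\section{Deciding the Dichotomy}
\label{sec:main}

Proposition~\ref{prp:ternary} asks for the same behaviour $\sigma$ on all pairs that occur in $X$, whereas the colour of an edge concerns a single pair. A binary polymorphism provides a set $X$ for which the two questions coincide. For a conservative binary polymorphism $p$ of $\Gamma$, let
\[
X_p=\{\,x\in\dom^3 \mid p(c,d)=d \text{ for all } c,d\in\ent{x}\,\}.
\]
This set is closed and contains the constant triples.

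\begin{lemma}
\label{lem:extend}
Every solution $f$ of $\IP(X_p)$ extends to a conservative ternary polymorphism of $\Gamma$.
\end{lemma}

\begin{proof}
For $k=1,2,3$, define $S_k:\dom^3\to\dom^3$ by
\[
S_k(x)=\bigl(p(x[k],x[1]),\;p(x[k],x[2]),\;p(x[k],x[3])\bigr).
\]
The set $X_p$ consists of the triples fixed by all three maps. Each $S_k$ overwrites with $x[k]$ every occurrence of each value $d$ with $p(x[k],d)\neq d$, and does nothing else. So if it moves $x$, it lowers the number of distinct entries. It follows that $S_3\circ S_2\circ S_1$ lowers this number for every $x\notin X_p$. The number can drop at most twice, so $\rho=(S_3\circ S_2\circ S_1)^2$ maps $\dom^3$ into $X_p$. It also fixes $X_p$ pointwise.

The operation $f\circ\rho$ is conservative and extends $f$. Let $R\in\Gamma$ and $\tup t_1,\tup t_2,\tup t_3\in R$. Applying $S_k$ to every column replaces each $\tup t_l$ by $p(\tup t_k,\tup t_l)\in R$. Applying $\rho$ to every column therefore yields three tuples of $R$ whose columns lie in $X_p$. They define a constraint of $\IP(X_p)$, so $f$ maps them into $R$.
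\qed
\end{proof}

\begin{proposition}
\label{prp:colour}
Let $p$ be the polymorphism given by Proposition~\ref{prp:binary} for $(a,b)$.
\begin{itemize}
\item[(i)] We have $a\to b$ if and only if $p(b,a)=b$.
\item[(ii)] If $p(b,a)=a$, then $\Gamma$ has a conservative ternary polymorphism that agrees with $\sigma$ on $\{a,b\}^3$ if and only if $\IP_\sigma(X_p)$ has a solution.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $p(b,a)=b$, then $p$ witnesses $a\to b$. If $p(b,a)=a$, then because $p$ is least, every conservative binary polymorphism $g$ with $g(a,b)=b$ has $g(b,a)=a$.

(ii) Here $\{a,b\}^3\subseteq X_p$, so a solution of $\IP_\sigma(X_p)$ extends to the required polymorphism by Lemma~\ref{lem:extend}. Conversely, let $g$ be such a polymorphism. Consider the three operations that send $(c,d)$ to
\begin{align*}
&g(c,d,d),\quad g(d,c,d),\quad g(d,d,c) &&\text{if } \sigma=\maj,\\
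&g(d,c,c),\quad g(c,d,c),\quad g(c,c,d) &&\text{if } \sigma=\mnr.
\end{align*}
They are conservative binary polymorphisms and map $(a,b)$ to $b$. Because $p$ is least, they map $(c,d)$ to $d$ whenever $p(c,d)=d$. Hence $g$ agrees with $\sigma$ on every triple of $X_p$ that has a repeat, and the restriction of $g$ to $X_p$ solves $\IP_\sigma(X_p)$.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
There is a polynomial-time algorithm that takes a constraint language $\Gamma$ as input and determines whether c-CSP($\Gamma$) is in P or NP-complete. In both cases it outputs the coloured graph $G_\Gamma$, including the orientations of the red edges.
\end{theorem}

\begin{proof}
For every ordered pair $(a,b)$ of distinct values, compute the polymorphism $p$ of Proposition~\ref{prp:binary}. By Proposition~\ref{prp:colour}(i), this gives all arcs $a\to b$ and hence all red edges. For each other edge $\{a,b\}$, take the polymorphism $p$ computed for $(a,b)$, which has $p(b,a)=a$, and run Proposition~\ref{prp:ternary} on $\IP_{\maj}(X_p)$ and $\IP_{\mnr}(X_p)$. By Proposition~\ref{prp:colour}(ii), the edge is yellow if the first has a solution, blue if only the second has one, and uncoloured if neither has.

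This computes $G_\Gamma$ with $O(|\dom|^2)$ calls to polynomial-time procedures. By Theorem~\ref{thm:dich}, the answer is ``P'' if every edge has a colour and ``NP-complete'' otherwise.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conc}

The colour of an edge of $G_\Gamma$ can be found on its own, with no knowledge of the other colours and no assumption on $\Gamma$. Arc consistency suffices for the red edges. Every other edge takes, in addition, one instance of 2-SAT and one linear system over GF(2). The proofs also supply a polymorphism witnessing each colour, namely $p$ or $f\circ\rho$.

The argument depends on the special form of indicator problems, so it does not address Carbonnel's question~\cite{Car16} of whether one polynomial-time algorithm solves c-CSP($\Gamma$) for all tractable $\Gamma$. It does suggest a question about the meta-problem itself. Both 2-SAT and linear algebra over GF(2) can be solved efficiently in parallel, and arc consistency is the only step of our algorithm for which no such method is evident.

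\begin{question}
Can the coloured graph of a given constraint language be computed in NC?
\end{question}

\end{document}
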